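\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakh}{{\mathfrak h}}
\newcommand{\frakl}{{\mathfrak l}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\frakt}{{\mathfrak t}}
\newcommand{\fraku}{{\mathfrak u}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
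\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wh}{Wh}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{{\bf Exact solutions of the quantum dynamical Yang-Baxter equation over a reductive base}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Xu's quantum dynamical Yang-Baxter equation over a nonabelian base when Planck's constant is a number instead of a formal parameter. Let $\frakg$ be a simple Lie algebra and $\frakh$ any reductive subalgebra of maximal rank. We prove that, up to gauge, every triangular dynamical r-matrix $\frakh^*\to\wedge^2\frakg$ is quantized by a rational dynamical twist, whose expansion is regular wherever the r-matrix is. Earlier constructions of such twists require $\frakh$ to be a Levi subalgebra. We also obtain a monoidal restriction functor for free Harish-Chandra bimodules, which replaces parabolic restriction when there is no parabolic subalgebra. The non-triangular r-matrices over $\frakh$ are quantized, again up to gauge, by elementary functions. A solvable example shows that rational quantizations do not exist for all Lie algebras.
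\end{abstract}

\section{Introduction}

The quantum dynamical Yang-Baxter equation of Gervais-Neveu \cite{GN} and Felder \cite{F} is a difference equation for a function on the dual of an abelian Lie algebra $\frakh$. In \cite{Xu}, Xu found the form it takes for an arbitrary base $\frakh\subset\frakg$:
\begin{equation}
\label{eq:qdybe}
R_{12}(\la)*R_{13}(\la+\hbar h^{(2)})*R_{23}(\la)
=R_{23}(\la+\hbar h^{(1)})*R_{13}(\la)*R_{12}(\la+\hbar h^{(3)}),
\end{equation}
where $*$ is the PBW star product on $\frakh^*$. He showed that $R=F_{21}^{-1}*F_{12}$ is a solution whenever $F$ is a dynamical twist, that is,
\begin{equation}
\label{eq:ftwist}
(\Delta\ot id)F(\la)*F_{12}(\la+\hbar h^{(3)})=(id\ot\Delta)F(\la)*F_{23}(\la).
\end{equation}
He also attached a triangular dynamical r-matrix to each fat reductive decomposition $\frakg=\frakh\oplus\frakm$, and posed the problem of quantizing it. His main examples, which go back to Etingof-Varchenko \cite{EV1}, have $\frakg$ simple and $\frakh$ reductive of maximal rank.

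Two kinds of answers have been given. The first kind consists of formal power series in $\hbar$. Calaque \cite{C} quantized the triangular r-matrices on a formal neighborhood of $0$ when $\frakh$ has an invariant complement. Alekseev and Calaque \cite{AC} quantized all non-degenerate triangular ones, including those of Xu. These results rest on the formality theorem and on Fedosov's method, and they give no control over convergence.

The second kind is exact: the twist is an actual operator, and $\hbar$ can be set equal to $1$. This is the form in which the abelian equation is used in integrable systems and representation theory. For a Cartan subalgebra such a twist is the fusion matrix of Verma modules \cite{EV2}. The construction was extended to Levi subalgebras by Donin-Mudrov \cite{DM} (see also \cite{AL}), and by Enriquez-Etingof \cite{EE2} to polarized decompositions, in which $\frakm$ is a sum of two $\frakh$-stable subalgebras. It depends on parabolic induction, and in a simple Lie algebra a polarization exists only if $\frakh$ is a Levi subalgebra. This leaves out $\mathfrak{sl}_3\subset G_2$, $\mathfrak{so}_{2n}\subset\mathfrak{so}_{2n+1}$ for $n\geq2$, all non-Hermitian symmetric pairs of equal rank, and all other semisimple subalgebras of Borel and de Siebenthal. As far as we know, no exact twist has been found in these cases.

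Our first main result is that a rational twist exists for every reductive subalgebra of maximal rank (Theorem \ref{thm:main}). It covers all fat decompositions of a semisimple Lie algebra and, up to gauge, all triangular r-matrices in the classification of \cite{EV1}. The second is that the twist extends to a monoidal functor from free Harish-Chandra bimodules over $\frakg$ to localized ones over $\frakh$, which is fully faithful after extension of the center (Theorem \ref{thm:functor}). For a Cartan subalgebra this is the parabolic restriction studied by Kalmykov-Safronov \cite{KS}.

The idea is to restrict both $\frakg$ and $\frakh$ to a common Cartan subalgebra, and then to invert the second restriction by descent along the Weyl group of $\frakh$. The natural descent datum is the dynamical Weyl group \cite{TV,EV3}. However, it is only an action of the braid group, and its defect is not the same for $\frakg$ as for $\frakh$. We remove the defect by dividing the singular vector $f^n\cdot1$ of a Verma module by $\Gamma(n+\frac12)$ instead of $n!$. The operators remain rational and keep their classical limit. We must then show that the descended twist has no poles along the root hyperplanes of $\frakh$. Here we use reduction to rank one in the manner of \cite{AJS}, and Whittaker coinvariants in the manner of \cite{K3,BF}.

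Section 2 contains the definitions and the statements. The renormalized dynamical Weyl group is constructed in Section 3, the root hyperplanes are studied in Section 4, and the main theorems are proved in Section 5. Section 6 gives a weaker result for non-triangular r-matrices. The last section contains a counterexample for solvable $\frakg$ and some questions.

We work over $\CC$. Modules over algebraic groups are rational and finite dimensional, and $a\wedge b=a\ot b-b\ot a$.

\section{Exact dynamical twists}

Let $T$ be a torus and $\FF=\CC(\frakt^*)$. The degree of a rational function is that of its numerator minus that of its denominator. We write $O(\la^k)$ for a matrix whose entries have degree at most $k$.

Let $L$ be a connected reductive group with maximal torus $T$. Denote by $R_L$ its roots, by $N_L$ the normalizer of $T$ in $L$, and by $W_L$ the Weyl group. We identify the center $Z_L$ of $U\frakl$ with $\CC[\frakt^*]^{W_L}$, so that $z$ acts by $z(\la)$ on the Verma module of highest weight $\la-\rho$. Its field of fractions is $Q_L=\FF^{W_L}$. For $L$-modules $E,E'$ put
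$$\calh_L(E,E')=(\Hom(E,E')\ot U\frakl)^L .$$
An element of this space defines an $\frakl$-map $E\ot M\to E'\ot M$ for each $\frakl$-module $M$. These spaces are the morphisms of a monoidal category, that of free Harish-Chandra bimodules, with tensor product
$$x\boxtimes y=x^{1,23}\,y^{2,3}.$$
Here the superscript $23$ means that the coproduct is applied to $U\frakl$. For $L=T$ this is the usual dynamical product $x(\la+h^{(2)})\ot y(\la)$.

Let $z'\in\End E\ot U\frakl$ be the image of $z\in Z_L$ under the coproduct. By a theorem of Kostant \cite{K2}, $\prod_\mu(z'-z(\la+\mu))=0$, where $\mu$ runs over the weights of $E$. So $z'$ becomes invertible when $\prod_\mu z(\la+\mu)\in Z_L$ is inverted. Therefore $\boxtimes$ extends to coefficients in $Q_L$, and
\begin{equation}
\label{eq:den}
\mbox{the denominators of $x\boxtimes y$ divide products of translates of those of $x$ and $y$.}
\end{equation}

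Now let $H\subset G$ be connected reductive groups with the same maximal torus $T$. Let $D\neq0$ be a homogeneous invariant polynomial on $\frakh^*$, which we identify with its restriction to $\frakt^*$. Put
$$\Omega=\{\la\in\frakh^*\mid D(\la)\neq0\},\qquad
S=\{z\in Z_H\mid\mbox{the top degree part of $z$ divides a power of $D$}\}.$$
The algebra $S^{-1}U\frakh$ is filtered by $\deg(u/z)=\deg u-\deg z$, and the symbols of its elements are regular functions on $\Omega$. By (\ref{eq:den}), the spaces $S^{-1}\calh_H(E,E')$ are closed under $\boxtimes$.

Suppose that $\deg u\leq d=\deg z$. Let $u_k,z_k\in S^k\frakh$ be the components of $u,z$ under the PBW isomorphism. The {\em expansion} of $u/z$ is
$$\Big(\sum_k\hbar^{d-k}u_k\Big)*\Big(\sum_k\hbar^{d-k}z_k\Big)^{-1}\in\CC[\Omega][[\hbar]],$$
the inverse being taken for $*$. Expansion turns the product into $*$ and the coproduct into the shift $\la\mapsto\la+\hbar h$; see \cite[Corollary 3.8]{Xu}.

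\begin{defi}
Let $r:\Omega\to\wedge^2\frakg$ be homogeneous of degree $-1$. An {\em exact twist on $\Omega$ quantizing $r$} is a collection of invertible elements
$$J_{V,V'}\in S^{-1}\calh_H(V\ot V',V\ot V'),$$
natural in the $G$-modules $V,V'$ and equal to $1$ if one of them is trivial, such that
\begin{enumerate}
\item $J^{12,3,4}J^{1,2,34}=J^{1,23,4}J^{2,3,4}$;
\item $J-1$ has degree at most $-1$, and the symbol of $J-J^{2,1,3}$ in degree $-1$ is $r$.
\end{enumerate}
It is {\em of differential type} if the expansions of all the $J_{V,V'}$ are the images of one element $F\in(U\frakg\ot U\frakg\ot\CC[\Omega])^H[[\hbar]]$.
\end{defi}

No completion is involved here. Each $J_{V,V'}$ is a finite matrix over $U\frakh$ divided by a central element. The element $R=(J^{2,1,3})^{-1}J$ satisfies
\begin{equation}
\label{eq:exact}
R^{1,2,4}R^{1,3,24}R^{2,3,4}=R^{2,3,14}R^{1,3,4}R^{1,2,34},
\end{equation}
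which is Equation (\ref{eq:qdybe}) at $\hbar=1$. Other values of $\hbar$ are reached by rescaling $\la$, and the dependence on $\hbar$ is rational. If $J$ is of differential type, then $F$ solves (\ref{eq:ftwist}), and we get a quantization in the sense of \cite[Definition 5.1]{Xu}.

For a connected reductive subgroup $T\subset L\subset G$ put
$$r_L(\la)=-\sum_{\al\in R_L,\ \al>0}\frac{e_\al\wedge f_\al}{\al^\vee(\la)},\qquad\la\in\frakt^*,$$
where $e_\al,f_\al$ are root vectors with $[e_\al,f_\al]=\al^\vee$. It does not depend on the choice of positive roots.

\begin{thm}
\label{thm:main}
Let $H$ and $K$ be connected reductive subgroups of $G$ containing $T$, and assume that $N_H$ normalizes $K$. Let $D$ be the product of the $\al^\vee$ over the roots which belong to exactly one of $R_H$ and $R_K$. Then $r_K-r_H$ extends to an $H$-equivariant regular function $r_{K,H}:\Omega\to\wedge^2\frakg$, and this function is quantized by an exact twist on $\Omega$ of differential type.
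\end{thm}

\begin{thm}
\label{thm:functor}
Let $K=G$, and let $J$ be the twist constructed in Theorem \ref{thm:main}. There are filtered maps $\Psi:\calh_G(V,V')\to S^{-1}\calh_H(V,V')$, compatible with composition, with the following properties.
\begin{enumerate}
\item On symbols, $\Psi$ is the restriction from $\frakg^*$ to $\frakh^*$. For $V=V'=\CC$ it is the inclusion $\CC[\frakt^*]^{W_G}\subset\CC[\frakt^*]^{W_H}$.
\item $\Psi(x\boxtimes y)\,J=J\,(\Psi x\boxtimes\Psi y)$.
\item $\Psi$ induces isomorphisms $\calh_G(V,V')\ot_{Z_G}S^{-1}Z_H\cong S^{-1}\calh_H(V,V')$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:all}
Let $\frakg$ be simple. Every meromorphic triangular dynamical r-matrix $r:\frakh^*\to\wedge^2\frakg$ is quantized by an exact twist on its whole domain of regularity, after translating $\la$ by a character of $\frakh$ and adding a $W_H$-invariant closed $2$-form to $r|_{\frakt^*}$.
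\end{cor}
\pf We use two results of \cite[Section 3]{EV1}. First, $r|_{\frakt^*}+r_H$ is a triangular dynamical r-matrix over $\frakt$. Second, any such r-matrix is $\omega+r_K(\la-\nu)$ for a closed $2$-form $\omega$, a reductive subgroup $K\supset T$ and $\nu\in\frakt^*$. In our case this function is $N_H$-equivariant. Hence $\omega$ is invariant, $N_H$ normalizes $K$, and $\al^\vee(w\nu)=\al^\vee(\nu)$ for $\al\in R_K$ and $w\in W_H$. So we may replace $\nu$ by its average over $W_H$, which is a character of $\frakh$. Removing $\omega$ and $\nu$ leaves $r_{K,H}$. \qed

\noindent{\bf Example 2.1.} For $K=G$, the function $r_{G,H}$ is the r-matrix of the decomposition $\frakg=\frakh\oplus\frakm$, and $\Omega$ is the whole set on which this decomposition is fat \cite[Example 2.2]{Xu}.

Every fat reductive decomposition of a semisimple $\frakg$ is of this form. Indeed, fatness makes the map $G\times\frakm^\perp\to\frakg^*$ dominant, so some fat point $\la$ is regular semisimple. Its stabilizer is a Cartan subalgebra contained in $\frakh$. As $\la([\cdot,\cdot])$ is non-degenerate on $\frakm$, the roots of $\frakm$ come in opposite pairs, and so do those of $\frakh$.

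\medskip
\noindent{\bf Example 2.2.} For $K=T$ and $H=G$ we obtain the r-matrix on the regular semisimple part of $\frakg^*$ whose quantization is listed as unknown at the end of \cite[Section 1]{EE2}.

\section{Restriction to the Cartan subalgebra}

In this section $L$ is fixed. We describe $\calh_L\ot_{Z_L}Q_L$ by rational functions on $\frakt^*$.

By a {\em chamber} we mean a system $C$ of positive roots. Regard $\la$ as the generic point of $\frakt^*$. For a weight $\mu$ of $T$, let $M(\la+\mu)$ be the Verma module over $\FF$ with highest weight $\la+\mu-\rho$ and highest vector $1$. These modules are simple and have distinct central characters. So each $v\in E[\mu]\ot\FF$ determines a unique homomorphism
$$\Phi_v^\la:M(\la+\mu)\to E\ot M(\la),\qquad\Phi^\la_v(1)\in v\ot1+E\ot\frakn_-M(\la),$$
and these maps identify $E\ot M(\la)$ with $\bigoplus_\mu E[\mu]\ot M(\la+\mu)$. Following \cite{EV2}, we define weight preserving matrices $\Xi_C(x)$ and $J^C$ over $\FF$ by
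$$x\,\Phi^\la_v=\Phi^\la_{\Xi_C(x)v},\qquad(1\ot\Phi^\la_{v'})\,\Phi_v^{\la+\mu'}=\Phi^\la_{J^C(v\ot v')},$$
where $x\in\calh_L(E,E')\ot_{Z_L}Q_L$ and $v'\in E'[\mu']$. The definitions show that $\Xi_C$ preserves composition and that
\begin{equation}
\label{eq:monoidal}
\begin{aligned}
\Xi_C(x\boxtimes y)\,J^C&=J^C\,(\Xi_Cx\boxtimes\Xi_Cy),\\
J^C_{E\ot E',E''}\,(J^C_{E,E'}\boxtimes1)&=J^C_{E,E'\ot E''}\,(1\boxtimes J^C_{E',E''}).
\end{aligned}
\end{equation}

\begin{lem}
\label{lem:Xi}
\begin{enumerate}
\item $J^C=1-\sum_{\al\in C}e_\al\ot f_\al/\al^\vee(\la)+O(\la^{-2})$.
\item $\calh_L(E,E')$ is a free $Z_L$-module, and $\Xi_C$ induces an isomorphism
$$\calh_L(E,E')\ot_{Z_L}\FF\cong\Hom_T(E,E')\ot\FF.$$
\item $\Xi_C(x)$ has the same degree as $x$, and its leading term is the restriction of the symbol of $x$ to $\frakt^*$.
\end{enumerate}
\end{lem}
\pf Write $\Phi_v(1)=\sum_\beta w_\beta$, where the first factor of $w_\beta$ has weight $\mu+\beta$. Apply the Casimir element to the second factor, and use that $\Phi_v(1)$ is singular. This gives the recursion of \cite{ABRR}:
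$$\big(2(\la,\beta)-(\beta,\beta)\big)\,w_\beta=-\sum_{\al\in C}(\al,\al)(e_\al\ot f_\al)\,w_{\beta-\al}.$$
So $\Phi_v(1)$ is a sum of terms $e_{\al_1}\cdots e_{\al_k}v\ot f_{\al_1}\cdots f_{\al_k}1$ with coefficients $O(\la^{-k})$. The terms with $k\leq1$ give (i).

In a PBW basis of $M(\la)$, an element of $U\frakl$ of degree at most $d$ acts by polynomials in $\la$ of degree at most $d$. So if $\deg x\leq d$, then $\Xi_C(x)=O(\la^d)$, and only the term $k=0$ contributes in degree $d$. Its contribution is the restriction of the symbol.

By Kostant \cite{K1}, $\calh_L(E,E')$ has a $Z_L$-basis whose symbols, evaluated at any regular point of $\frakt^*$, form a basis of $\Hom_T(E,E')$. The leading terms of the images of this basis are therefore linearly independent over $\FF$. This proves (ii) and (iii). \qed

The main result of this section says that $\Xi_C$ does not depend on the chamber.

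\begin{pro}
\label{pro:theta}
For any two chambers there are operators $\theta_{C'C}\in\End_T(E)\ot\FF$, natural in $E$, with the following properties.
\begin{enumerate}
\item $\theta_{C'C}\,\Xi_C(x)=\Xi_{C'}(x)\,\theta_{C'C}$ and $\theta_{C'C}\,J^C=J^{C'}(\theta_{C'C}\boxtimes\theta_{C'C})$.
\item $\theta_{C'C}=1+O(\la^{-1})$.
\item $\theta_{C''C'}\,\theta_{C'C}=\theta_{C''C}$.
\item If $\al$ is simple in $C$ and $C'=s_\al C$, then $\theta_{C'C}$ is a rational function $\theta_\al$ of $\al^\vee(\la)$, which depends only on the action on $E$ of the subalgebra $\mathfrak{sl}_2$ attached to $\al$.
\end{enumerate}
\end{pro}
\pf Let $\al$ be simple in $C$, and write $e,f,s$ for $e_\al,f_\al,s_\al$. Specialize $\la$ to an integral weight far from all root hyperplanes, with $n=\al^\vee(\la)>0$. Such weights are Zariski dense.

The map $1\mapsto f^n1$ embeds $M(s\la)$ in $M(\la)$, and $f$ is locally nilpotent on the quotient. Let $v\in E[\mu]$ and $m=\al^\vee(\mu)$. The vector $\Phi_v^\la(f^{n+m}1)$ is killed by $e$ and has negative $\al^\vee$-weight, so it lies in $E\ot M(s\la)$. Hence $\Phi^\la_v$ restricts to $\Phi^{s\la}_{A(\la)v}$ for some $A(\la)v\in E[s\mu]$. The component of $\Phi_v^\la(1)$ in $E\ot\CC[f]1$ is
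$$\sum_k\frac{(-1)^k\,e^kv\ot f^k1}{k!\,(n-1)\cdots(n-k)}.$$
Applying $f^{n+m}$ and taking the coefficient of $f^n1$, we find
$$A(\la)v=\sum_{k\geq\max(0,-m)}\binom{n+m}{m+k}\frac{(-1)^kf^{m+k}e^kv}{k!\,(n-1)\cdots(n-k)}.$$
This is rational in $n$, and from now on $n$ denotes the function $\al^\vee(\la)$. Up to factorials, $A$ is the operator of \cite{TV,EV3}. Put $\dot s=\exp(f)\exp(-e)\exp(f)$ and
\begin{equation}
\label{eq:theta}
\theta_\al v=\frac{\Gamma(n+\frac12)}{\Gamma(n+m+\frac12)}\;\dot s^{-1}A(\la)v.
\end{equation}
This operator is rational, because $m$ is an integer. It does not change when $f$ is rescaled.

Restriction to $M(s\la)$ commutes with the action of $x$ and with the composition of intertwiners. Therefore
$$A(\la)\,\Xi_C(x)(\la)=\Xi_C(x)(s\la)\,A(\la),\qquad
A(\la)\,J^C(\la)=J^C(s\la)\,\big(A(\la+h^{(2)})\ot A(\la)\big),$$
where $h^{(2)}$ is the weight before $A$ is applied. Transport by $\dot s$ gives $\Xi_{sC}(x)(\la)=\dot s^{-1}\Xi_C(x)(s\la)\dot s$, and likewise for $J$. The scalar $g_m(n)$ in (\ref{eq:theta}) satisfies $g_{m+m'}(n)=g_m(n+m')g_{m'}(n)$. These facts prove (i) for $\theta_\al$.

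On the two dimensional $\mathfrak{sl}_2$-module, with basis $v_+$ and $v_-=fv_+$, we have $Av_+=(n+1)v_-$ and $Av_-=-v_+/(n-1)$. Thus
\begin{equation}
\label{eq:two}
\theta_\al v_+=\frac{n+1}{n+\frac12}\,v_+,\qquad\theta_\al v_-=\frac{n-\frac12}{n-1}\,v_-.
\end{equation}
Passing to $-\al$ exchanges $v_+$ with $v_-$ and $n$ with $-n$. So on this module
$$\theta_{-\al}\theta_\al=1,\qquad\theta_\al=1+O(\la^{-1}).$$
By (i) for $SL_2$ and Lemma \ref{lem:Xi}(i), both statements pass to tensor powers and their summands, that is, to all $\mathfrak{sl}_2$-modules.

Now fix root vectors $f_i$ for the simple roots of $C$, and let $C'=w^{-1}C$. A reduced word for $w$ gives a minimal gallery from $C$ to $C'$. The product of the operators $\theta_\beta$ along this gallery acts on $E[\mu]$ by
\begin{equation}
\label{eq:gallery}
\frac{\gamma(\la)}{\gamma(\la+\mu)}\;\dot w^{-1}A_w(\la),\qquad
\gamma(\la)=\prod_{\beta\in C\setminus C'}\Gamma\big(\beta^\vee(\la)+\tfrac12\big).
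\end{equation}
Here $\dot w$ is the product of the $\dot s_i$, which is independent of the reduced word \cite[Section 9.3]{Sp}. The operator $A_w$ is the product of the operators $A$. For large dominant $\la$, it describes the restriction of intertwiners along an embedding $M(w\la)\to M(\la)$ given by a monomial in the $f_i$.

Embeddings of Verma modules are unique up to a scalar. So two reduced words give proportional monomials in $U\frakn_-$. The character of $U\frakn_-$ sending each $f_i$ to $1$ shows that they are equal. Hence (\ref{eq:gallery}) is independent of the minimal gallery, and we take it as $\theta_{C'C}$. Together with $\theta_{-\al}\theta_\al=1$, this verifies the Coxeter relations, so any gallery from $C$ to $C'$ gives the same product. This proves (iii). \qed

\noindent{\bf Remark.} In (\ref{eq:theta}), the usual choice $\Gamma(n+1)$ gives (ii) but not (iii), and omitting the scalar gives (iii) but not (ii). Correcting a cocycle by a square root chosen for each root is reminiscent of the $\chi$-data of Langlands-Shelstad \cite{LS}.

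\medskip
A {\em family} from $E$ to $E'$ is a collection of $y_C\in\Hom_T(E,E')\ot\FF$ such that $y_{C'}\theta_{C'C}=\theta_{C'C}y_C$. Any one member can be prescribed, and it determines the others. An element $g\in N_L$ acts on families by
$$(g\cdot y)_{gC}(g\la)=g\,y_C(\la)\,g^{-1}.$$
This is a semilinear action of $W_L$.

\begin{cor}
\label{cor:descent}
The map $x\mapsto(\Xi_C(x))_C$ identifies $\calh_L(E,E')\ot_{Z_L}Q_L$ with the space of invariant families.
\end{cor}
\pf The family of $x$ is invariant, since $x$ is $L$-invariant. So the isomorphism of Lemma \ref{lem:Xi}(ii) is $W_L$-equivariant, and we take invariants. \qed

For $E=\CC$ this is the generic part of the theorem of Khoroshkin-Nazarov-Vinberg \cite{KNV}.

\section{Regularity along root hyperplanes}

We now explain how to read off the denominators of $x$ from its family. Let $p$ be an irreducible polynomial on $\frakt^*$, let $\calo_p\subset\FF$ be its local ring, and let $M_p\subset M(\la)$ be the Verma module over $\calo_p$.

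Fix a chamber $C$ and simple root vectors $f_i$. For an $\frakl$-module $Y$, put $\Wh Y=Y/\sum_i(f_i-1)Y$. The module $E\ot M_p$ is free over $U\frakn_-\ot\calo_p$ on $E\ot1$, so $\Wh(E\ot M_p)=E\ot\calo_p$. Let $X_C(\la)v\in E\ot\FF$ be the class of $\Phi_v(1)$. The operator $X_C$ is invertible, because $E\ot M(\la)$ is a direct sum of Verma modules. Define a lattice
$$\Lambda_{C,p}(E)=X_C^{-1}(E\ot\calo_p)\subset E\ot\FF.$$

We call $p$ a {\em wall of type $\al$} if, up to a scalar, $p=\al^\vee-c$ with $\al\in R_L$ and $c\in\CC$. The choice between $\al$ and $-\al$ is part of the datum. In this case a chamber is {\em adapted} to $p$ if $\al$ is simple in it, and we let $L'$ be the Levi subgroup $L_\al$ with positive root $\al$. If $p$ is not a wall, all chambers are adapted and $L'=T$.

Let $\Lambda_p(E)$ and $J'$ be the lattice and the fusion matrix of $L'$. For $L'=T$ they are $E\ot\calo_p$ and $1$. For $L'=L_\al$ they are given by matrices which depend only on $\al^\vee(\la)$. Put
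$$\cala_p(E,E')=\{y\in\Hom_T(E,E')\ot\FF\mid y\,\Lambda_p(E)\subset\Lambda_p(E')\}.$$
Rescaling $f_\al$ moves the lattices by an element of $T$, so it does not change $\cala_p$. Note that $\cala_p$ depends only on $L'$, and not on $L$.

\begin{lem}
\label{lem:local}
Let $C$ be adapted to $p$. Then
\begin{enumerate}
\item $\Lambda_{C,p}(E)=\Lambda_p(E)$, the same vector $f_\al$ being used on both sides;
\item $\Xi_C$ identifies $\calh_L(E,E')\ot_{Z_L}\calo_p$ with $\cala_p(E,E')$;
\item $J^C(J')^{-1}$ and its inverse belong to $\cala_p(E\ot E',E\ot E')$.
\end{enumerate}
\end{lem}
\pf Let $\frakl'\oplus\fraku$ be the standard parabolic subalgebra, and let $\Ind$ be induction from it. Then $M_p=\Ind M'$ for a Verma module $M'$ over $\frakl'$. Its parameter differs from $\la$ by a character of $\frakl'$, which affects neither $\Lambda_p$ nor $J'$. Below, $Y$ denotes an $\frakl'$-module over $\calo_p$ with a finite filtration by translates of $M'$ by weights of $T$.

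Suppose that $w\neq1$ and that $w\la-\la$ is constant on the hypersurface $p=0$. Then $w$ is a reflection $s_\al$ and $p$ is a wall of type $\al$. Comparing central characters, we see that modulo $p$ all singular vectors of the Verma modules in question lie in the inducing $\frakl'$-modules. This has two consequences.

First, $(\Ind Y)^\fraku=Y$, both over $\calo_p$ and modulo $p$. Second, the natural map from $\Ind Y$ to the graded module coinduced from the opposite parabolic is injective modulo $p$. The weight spaces of these two modules are free of the same finite rank, so this map is an isomorphism. Hence the projection $(E\ot\Ind Y)^\fraku\to E\ot Y$ is bijective. Its inverse defines a homomorphism
$$I:\Ind(E\ot Y)\to E\ot\Ind Y,$$
natural in $Y$. Modulo $p$, its kernel has no $\fraku$-invariants and so vanishes. Comparing ranks again, $I$ is an isomorphism. Over $\FF$, it carries the singular vector $\Phi'_v(1)$ of $L'$ to $\Phi_v(1)$.

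(i). As a module over $U\frakn_-$ we have $\Ind Y=U\frakn_-\ot_{U(\frakn_-\cap\frakl')}Y$. So $\Wh(\Ind Y)=\Wh Y$, and (i) follows by applying $\Wh$ to $I$.

(ii). Each $y\in\Hom_T(E,E')\ot\FF$ defines an $\frakl$-map $E\ot M(\la)\to E'\ot M(\la)$ by $\Phi_v\mapsto\Phi_{yv}$. Let $\calb$ be the set of those $y$ for which this map sends $E\ot M_p$ into $E'\ot M_p$. It contains the image of $\calh_L(E,E')\ot\calo_p$. If it were larger, some nonzero element of $\calh_L(E,E')\ot\calo_p/(p)$ would act by zero on $E\ot M_p/pM_p$. This is impossible, because the annihilator of a Verma module is generated by its central character (Duflo; see \cite[8.4.3]{Di}). So $\calb$ is this image.

The isomorphism $I$ and the equality $(\Ind Y)^\fraku=Y$ show that $\calb$ is the same for $L$ and for $L'$. It remains to prove that $\calb=\cala_p$ for $L'$, which is clear if $L'=T$. Let $L'=L_\al$. Applying $\Wh$ gives $\calb\subset\cala_p$. If the inclusion were strict, there would be an element $y\in\calb\cap p\cala_p$ outside $p\calb$. Modulo $p$ it gives a nonzero weight preserving map between free modules over the polynomial ring in $f_\al$. In bases of weight vectors its entries are monomials in $f_\al$, so it stays nonzero at $f_\al=1$. This contradicts $y\in p\cala_p$.

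(iii). Consider the three isomorphisms $I$ in
$$\Ind(E\ot E'\ot M')\to E\ot\Ind(E'\ot M')\to E\ot E'\ot M_p\leftarrow\Ind(E\ot E'\ot M').$$
By naturality, the composite of the first two sends $\Phi'_{J'(v\ot v')}(1)$ to $\Phi_{J^C(v\ot v')}(1)$. So $J^C(J')^{-1}$ is the matrix of an automorphism defined over $\calo_p$. It and its inverse lie in $\calb=\cala_p$. \qed

The next lemma is the second place where the form of (\ref{eq:theta}) matters.

\begin{lem}
\label{lem:adapted}
If $C$ and $C'$ are both adapted to $p$, then $\theta_{C'C}\in\cala_p(E,E)$.
\end{lem}
\pf If $p$ is not a wall, this follows from Proposition \ref{pro:theta}(iv). Let $p=\al^\vee-c$ and $C'=w^{-1}C$. We treat the two factors of (\ref{eq:gallery}) separately.

In $\Wh(E\ot M)$ we have $v\ot f_iu\equiv(1-f_i)v\ot u$. So the embedding $1\mapsto f_i^n1$ induces the operator $(1-f_i)^n$ on $E$. On the other hand, $\Phi_v(f_i^{n+m}1)$ and $\Phi_v(1)$ have the same class. Hence the operator $A_i$ of the simple root $\al_i$ satisfies
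$$X_C(\la)=(1-f_i)^{\al_i^\vee(\la)}\,X_C(s_i\la)\,A_i(\la).$$
(See \cite{STV} for a related trivialization of the dynamical Weyl group.) As $f_i$ is nilpotent on $E$, the first factor and its inverse are polynomial in $\la$.

Use the simple root vectors $\dot w^{-1}f_i$ for $C'$, so that $X_{C'}(\la)=\dot w^{-1}X_C(w\la)\dot w$. Iterating the identity above, we see that $\dot w^{-1}A_w$ maps $\Lambda_{C,p}$ onto $\Lambda_{C',p}$. Both $\al$ and $w\al$ are simple in $C$, and therefore $\dot w^{-1}f_{w\al}=f_\al$ \cite[Section 9.3]{Sp}. By Lemma \ref{lem:local}(i), both lattices equal $\Lambda_p$. So $\dot w^{-1}A_w\in\cala_p$.

By Lemma \ref{lem:local}(ii), $\cala_p(E,E)$ contains the operator acting on each $E[\mu]$ by $z(\la+\mu)$, for any $s_\al$-invariant polynomial $z$. These polynomials are generated by the invariant linear forms and by $(\al^\vee)^2$. It follows that, for $\mu\neq\mu'$, the differences $z(\la+\mu)-z(\la+\mu')$ generate the unit ideal of $\calo_p$, unless
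\begin{equation}
\label{eq:partner}
\la+\mu'=s_\al(\la+\mu)\quad\mbox{on the hyperplane }p=0,
\end{equation}
in which case they generate $(p)$. Each $\mu$ has at most one such partner $\mu'$. By interpolation, $\cala_p(E,E)$ contains every operator acting on the $E[\mu]$ by scalars $a_\mu\in\calo_p$ such that $a_\mu\equiv a_{\mu'}$ modulo $p$ for all partners.

Take $a_\mu=\gamma(\la)/\gamma(\la+\mu)$. The set $C\setminus C'$ does not contain $\pm\al$, so $a_\mu\in\calo_p$, and the translates of $\gamma$ restrict to nonzero meromorphic functions on $p=0$. This set is stable under $s_\al$, since $\al$ is simple in both chambers. Thus $\gamma$ is $s_\al$-invariant, and (\ref{eq:partner}) gives the required congruences. \qed

\section{Construction of the twist}

Let $H,K,D$ be as in Theorem \ref{thm:main}. We apply the last two sections to both groups, and mark the objects with $H$ or $K$.

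Call an irreducible polynomial $p$ {\em relevant} if its top degree part divides no power of $D$. A relevant $p$ is either a wall of a common root of $H$ and $K$, or a wall for neither group. So $\cala_p$ is the same for both. By Lemmas \ref{lem:Xi}(ii) and \ref{lem:local}(ii), an element $x\in\calh_H\ot Q_H$ belongs to $S^{-1}\calh_H$ if and only if
\begin{equation}
\label{eq:criterion}
\Xi^H_C(x)\in\cala_p\quad\mbox{for every relevant $p$, with $C$ adapted to $p$.}
\end{equation}

Let $V$ be a $G$-module. A {\em comparison} for $V$ is a collection of operators $B_{C_2C_1}\in\End_T(V)\ot\FF$, indexed by the chambers $C_1$ of $H$ and $C_2$ of $K$, such that
$$B_{C_2'C_1'}\,\theta^H_{C_1'C_1}=\theta^K_{C_2'C_2}\,B_{C_2C_1}.$$
We say that $B$ is {\em regular} at a relevant $p$ if $B_{C_2C_1}\in\cala_p(V,V)$ for adapted chambers. By Lemma \ref{lem:adapted}, it suffices to check this for one adapted pair. Since $N_H$ normalizes both groups, it acts on comparisons by transport of structure. This action factors through $W_H$, and it preserves the property of being regular at all relevant $p$.

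\begin{lem}
\label{lem:B}
There is an $N_H$-invariant comparison $B=1+O(\la^{-1})$ such that $B_{C_2C_1}$ and its inverse belong to $\cala_p(V,V)$ for all relevant $p$ and all adapted chambers.
\end{lem}
\pf We first work near a point $\la_0\in\frakt^*$ with $D(\la_0)\neq0$. The roots of $H$ whose coroots vanish at $\la_0$ are the same as those of $K$. They form a Levi subsystem $R_0$ of both root systems. Choose a real $\xi\in\frakt^*$ killed by exactly the same coroots as $\la_0$. For regular real $\eta$ and small $\epsilon>0$, the point $\xi+\epsilon\eta$ determines a chamber of $H$ and a chamber of $K$. The simple roots of $R_0$ determined by $\eta$ are simple in both.

Let $B^0$ be the comparison which equals $1$ for one such pair of chambers. When $\eta$ crosses a root hyperplane of $R_0$, both chambers cross this hyperplane and no other. The two operators $\theta$ then coincide, by Proposition \ref{pro:theta}(iv). So $B^0$ equals $1$ for every $\eta$. Each $\al\in R_0$ is simple for some $\eta$, and hence $B^0$ is regular at all walls of type $\al\in R_0$.

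Clearly $B^0=1+O(\la^{-1})$ in all chambers, and $B^0$ is regular at every $p$ which is not a wall. It fails to be regular at only finitely many walls, because $B^0$ and the operators $X^{\pm1}$ have finitely many poles. So there is a product $p_0$ of factors $\al^\vee-c$, with $\al^\vee(\la_0)\neq0$, such that $p_0B^0$ is regular at all relevant $p$.

We now patch these comparisons. Only finitely many $R_0$ occur. We obtain finitely many pairs $(p_i,B^i)$ such that the top degree parts $\bar p_i$ have no common zero outside $D=0$. By the Nullstellensatz, $D^k=\sum_ia_i\bar p_i$ for some $k$ and homogeneous polynomials $a_i$. Then
$$D^{-k}\sum_ia_ip_iB^i$$
is regular at all relevant $p$ and equals $1+O(\la^{-1})$. Let $B$ be its average over $W_H$.

It remains to treat the inverse. Take $C_1,C_2$ inside one chamber of $G$, and put $\delta=\det B_{C_2C_1}$. Let $p$ be a relevant wall of type $\al\in C_1\cap C_2$. Adapted chambers are reached from $C_1$ and $C_2$ by galleries which do not cross the hyperplane of $\al$. This changes $\delta$ by a unit of $\calo_p$. In adapted chambers $B$ preserves a lattice, so $\delta\in\calo_p$. The same holds if $p$ is not a wall.

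Thus the top degree part of the denominator of $\delta$ divides a power of $D$. Since $\delta=1+O(\la^{-1})$, the numerator has the same top degree part. So $\delta$ is a unit at every relevant $p$, and $B$ maps $\Lambda_p(V)$ onto itself. Walls of negative type follow by $N_H$-invariance. \qed

Choose such a comparison $B_V$ for each simple $G$-module, with $B_\CC=1$, and extend it naturally to all $G$-modules. The next lemma will give the differential type. It combines the usual cohomological argument for twists \cite{Dr} with a finiteness device.

\begin{lem}
\label{lem:diff}
Let $J$ be an exact twist on $\Omega$. There are invertible elements $g_V\in S^{-1}\calh_H(V,V)$, natural in $V$ and with $\deg(g_V-1)<0$, such that $g_{V\ot V'}^{-1}J_{V,V'}(g_V\boxtimes g_{V'})$ is an exact twist of differential type. It quantizes the same $r$.
\end{lem}
\pf Enumerate the simple $G$-modules as $V_1=\CC,V_2,\dots$. Let $\CC[\Omega]_{-k}$ be the space of homogeneous functions of degree $-k$. By naturality, the coefficient $F_k$ of $\hbar^k$ in the expansion of $J$ is an $H$-equivariant linear map $\CC[G]^{\ot2}\to\CC[\Omega]_{-k}$. Consider the inclusion of Hochschild complexes
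$$\big((U\frakg)^{\ot\bullet}\ot\CC[\Omega]_{-k}\big)^H\subset\Hom_H\big(\CC[G]^{\ot\bullet},\CC[\Omega]_{-k}\big),$$
where $\CC[G]$ acts on the coefficients by evaluation at the identity. Since $G$ is smooth and $H$ is reductive, both have cohomology $(\wedge^\bullet\frakg\ot\CC[\Omega]_{-k})^H$, and the quotient complex is acyclic.

Assume that $F_1,\dots,F_{k-1}$ lie in the subcomplexes. The coefficient of $\hbar^k$ in the twist equation then says that $F_k$ is a cocycle in the quotient. So there is a $1$-cochain $b$ such that $F_k+b\ot1+1\ot b-\Delta b$ lies in the subcomplex. The map $U\frakg\to\bigoplus_{i\leq k}\End V_i$ is surjective and $H$-equivariant. Subtracting an element of the subcomplex from $b$, we may therefore assume that $b$ vanishes on $V_1,\dots,V_k$.

For $i>k$, lift $b_{V_i}$ to an element $\tilde b_i\in S^{-1}\calh_H(V_i,V_i)$ of degree at most $-k$. Put $g_{V_i}=1+\tilde b_i$ for $i>k$, and $g_{V_i}=1$ for $i\leq k$. These elements are invertible. Indeed, $g_{V_i}$ is integral over the normal ring $S^{-1}Z_H$, so the characteristic polynomial of $\Xi(g_{V_i})$, which is $W_H$-invariant, has coefficients in this ring. The determinant is $1+O(\la^{-1})$, hence a unit, and the Cayley-Hamilton theorem applies.

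Transforming $J$ by $g$ leaves $F_1,\dots,F_{k-1}$ and $r$ unchanged, and puts $F_k$ in the subcomplex. Do this for $k=1,2,\dots$. On any given module only finitely many of the transformations differ from $1$, so their product is defined over $S^{-1}U\frakh$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.} For $G$-modules $V,V'$ put
\begin{equation}
\label{eq:J}
y=B_{V\ot V'}^{-1}\;J^K_{V,V'}\;(B_V\boxtimes B_{V'})\;(J^H_{V,V'})^{-1}.
\end{equation}
By Proposition \ref{pro:theta}(i), this does not depend on the chamber of $K$, and it is a family for $H$. All its ingredients are $N_H$-invariant. By Corollary \ref{cor:descent}, $y=\Xi^H(J_{V,V'})$ for a unique $J_{V,V'}$ with coefficients in $Q_H$.

We check (\ref{eq:criterion}) for $J$ and $J^{-1}$. If $p$ is relevant and not a wall, so are its translates. Then all factors of (\ref{eq:J}) are invertible over $\calo_p$, by Lemmas \ref{lem:local}(iii) and \ref{lem:B}.

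Let $p$ be a relevant wall of type $\al$. Choose adapted chambers, let $J'$ be the fusion matrix of $L_\al$, and write
$$y=B_{V\ot V'}^{-1}\cdot\big[J^K(J')^{-1}\big]\cdot\big[J'(B_V\boxtimes B_{V'})(J')^{-1}\big]\cdot\big[J^H(J')^{-1}\big]^{-1}.$$
The first, second and fourth factors are invertible in $\cala_p$, by the same two lemmas.

For the third, note that crossing the hyperplane of $\al$ is given by the same $\theta_\al$ for $H$, $K$ and $L_\al$. So the invariance of $B_V$ under $\dot s_\al$ makes $B_V$ an invariant family for $L_\al$. By Corollary \ref{cor:descent}, it comes from an element $b_V\in\calh_{L_\al}(V,V)\ot Q_{L_\al}$. By Lemmas \ref{lem:B} and \ref{lem:local}(ii), the denominators of $b_V^{\pm1}$ have no factor $\al^\vee-c$, for any $c\in\CC$. By (\ref{eq:den}), the same is true for $(b_V\boxtimes b_{V'})^{\pm1}$. By (\ref{eq:monoidal}), the third factor is the matrix of $b_V\boxtimes b_{V'}$, so it is invertible in $\cala_p$ too. We conclude that $J^{\pm1}\in S^{-1}\calh_H$.

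The operator $\Xi^H(J)J^H=B^{-1}J^K(B\boxtimes B)$ is a gauge transform of $J^K$, so it satisfies the second identity of (\ref{eq:monoidal}). By the first identity of (\ref{eq:monoidal}) for $H$, this reads
$$\Xi^H(J^{12,3,4}J^{1,2,34})\;J^H_{V\ot V',V''}(J^H_{V,V'}\boxtimes1)
=\Xi^H(J^{1,23,4}J^{2,3,4})\;J^H_{V,V'\ot V''}(1\boxtimes J^H_{V',V''}).$$
The products of the $J^H$ on the two sides are equal, and $\Xi^H$ is injective. So $J$ satisfies the twist equation.

Finally, $y=1+O(\la^{-1})$. Let $b$ be the term of degree $-1$ in $B$. It contributes $b\ot1+1\ot b-\Delta b$ to $y$, which is symmetric under the flip by naturality. By Lemma \ref{lem:Xi}(i), the term of degree $-1$ in $y-y^{21}$ is thus $r_K-r_H$. By Lemma \ref{lem:Xi}(iii), $J-1$ has degree at most $-1$, and the symbol of $J-J^{2,1,3}$ is an equivariant regular function on $\Omega$ extending $r_K-r_H$. It takes values in $\wedge^2\frakg$, because $H\cdot\frakt^*$ is dense in $\frakh^*$. Lemma \ref{lem:diff} completes the proof. \qed

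\noindent{\bf Proof of Theorem \ref{thm:functor}.} For $x\in\calh_G(V,V')$, the operators $B_{V'}^{-1}\,\Xi^G(x)\,B_V$ form an invariant family for $H$. Let $\Psi(x)$ be the element given by Corollary \ref{cor:descent}. Statement (i) follows from Lemma \ref{lem:Xi}(iii) and $B_\CC=1$. Statement (ii) follows from (\ref{eq:monoidal}) and (\ref{eq:J}).

By Lemmas \ref{lem:local}(ii) and \ref{lem:B}, $\Psi$ induces an isomorphism
$$\calh_G(V,V')\ot_{Z_G}\calo_p\cong\calh_H(V,V')\ot_{Z_H}\calo_p$$
for every relevant $p$. Choose bases of the two free modules. The matrix of $\Psi$ and its inverse have entries in $Q_H$ with no relevant poles, and such entries lie in $S^{-1}Z_H$. This proves that $\Psi$ takes values in $S^{-1}\calh_H$, and it proves (iii). When $J$ is transformed as in Lemma \ref{lem:diff}, we conjugate $\Psi$ by the same $g$. \qed

\section{Non-triangular r-matrices}

The descent of Section 3 also applies to quantum groups. Let $\frakg$ be simple, with Casimir tensor $\mathbf t$ and simple roots $\al_i$. Let $\EE$ be the field generated over $\FF$ by a suitable root of $q$ and by the functions $t_i=q^{2(\al_i,\la)}$. Corollary \ref{cor:descent} holds, with the same proof, when $\FF$ and $Q_H$ are replaced by $\EE$ and $\EE^{W_H}$. Formula (\ref{eq:monoidal}) then extends $\boxtimes$ to these coefficients. This is just the functional calculus of the center: a function $z$ acts on $M(\la+\mu)$ by $z(\la+\mu)$. So Equation (\ref{eq:exact}) makes sense.

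Such elements are expanded by putting $q=e^{\varepsilon\hbar/2}$ and replacing $\la$ by $\la/\hbar$. The PBW symbol of a central element is given by Duflo's formula, which is a differential operator at each order in $\hbar$ and so applies to meromorphic functions. At each order, the compatibility of expansion with products and shifts is an identity between differential expressions in the central coefficients. It holds for polynomials, and hence in general.

\begin{thm}
\label{thm:trig}
Let $r:\frakh^*\to\frakg\ot\frakg$ be a meromorphic dynamical r-matrix with $r+r^{21}=\varepsilon\mathbf t\neq0$. After adding a $W_H$-invariant closed $2$-form to $r|_{\frakt^*}$, there is, for each $G$-module $V$, a solution
$$R\in\calh_H(V\ot V,V\ot V)\ot_{Z_H}\EE^{W_H}$$
of Equation (\ref{eq:exact}) whose expansion is $1+\hbar r+O(\hbar^2)$, with meromorphic coefficients.
\end{thm}
\pf By \cite[Section 3]{EV1}, for a suitable choice of positive roots, $r|_{\frakt^*}+r_H$ is the sum of a closed $2$-form and
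$$r_c=\frac\varepsilon2\,\mathbf t-\frac\varepsilon2\sum_{\al>0}\frac{c_\al e^{\varepsilon(\al,\la)}+1}{c_\al e^{\varepsilon(\al,\la)}-1}\;\frac{e_\al\wedge f_\al}{(e_\al,f_\al)}.$$
Here $c_i\in\CC$, and $c_\al=\prod c_i^{k_i}$ for $\al=\sum k_i\al_i$. Both summands are $N_H$-equivariant, and we remove the $2$-form. Let $\Pi=\{i\mid c_i\neq0\}$. The group $W_H$ preserves the set of positive roots with $c_\al=0$, so it lies in the parabolic subgroup $W_\Pi$. It also preserves the numbers $c_\al$.

We recall the exchange construction for $U_q\frakg$ \cite{EV2,ES}, with the coproduct $F_i\mapsto F_i\ot K_i^{1/2}+K_i^{-1/2}\ot F_i$ and likewise for $E_i$. Deform $V$ to a $U_q\frakg$-module on the same weight spaces. The fusion matrix $J^q$ is defined as in Section 3. It is rational in the $t_i$ and equals $1$ at $q=1$. Conjugating the braiding by $J^q$ gives an operator $\check R^q$ which satisfies the braid relation for $\boxtimes$. The substitution $t_i\mapsto c_it_i$ is allowed also when some $c_i$ vanish, as one sees from the recursion of \cite{ABRR}. It gives a solution $\check R_c$ whose classical limit is $r_c$.

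Define $A_i^q$ by the embeddings $1\mapsto F_i^n1$, as in the proof of Proposition \ref{pro:theta}; see \cite{EV3}. These operators depend only on the corresponding $U_{q_i}\mathfrak{sl}_2$, and are compatible with $J^q$ and with the braiding. They satisfy the braid relations, by the quantum Verma identities \cite[39.3]{Lu}. On the two dimensional module,
$$A_i^qv_+=q_i^{-1/2}[n+1]\,v_-,\qquad A_i^qv_-=-\frac{q_i^{1/2}}{[n-1]}\,v_+,\qquad[n]=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}.$$
Let $a_i^q$ be $A_i^q$ times the scalar in (\ref{eq:theta}), in which each factor $n+j+\frac12$ is replaced by $[n+j+\frac12]$. Then $a_i^q$ is rational in $t_i$, it equals $\dot s_i$ at $q=1$, and
$$a_i^q(s_i\la)\,a_i^q(\la)=\al_i^\vee(-1).$$
These three facts are read off from the two dimensional module, and pass to its tensor powers and their summands as before.

So $T$ and the $a_i^q$ satisfy the defining relations of $N_G$. We obtain operators $a^q_g(\la)$, $g\in N_G$, with $a^q_{g'g}(\la)=a^q_{g'}(g\la)a^q_g(\la)$, and $\check R^q$ is equivariant for $a^q_g\boxtimes a^q_g$. For $g\in N_H$, only the $t_i$ with $i\in\Pi$ occur in $a_g^q$, and the substitution $t_i\mapsto c_it_i$ commutes with $g$. We make this substitution.

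Fix a chamber $C$ of $H$, and put $a_g=g\,\theta^H_{g^{-1}C,C}$ for $g\in N_H$. These operators satisfy the same cocycle identity. A family $y$ is invariant exactly when $y_C(g\la)a_g(\la)=a_g(\la)y_C(\la)$ for all $g$. The operator
$$B(\la)=\frac1{|W_H|}\sum_{g\in N_H/T}a_g^q(\la)^{-1}a_g(\la)$$
has expansion $1+O(\hbar)$, so it is invertible over $\EE$. It satisfies $B(g\la)a_g(\la)=a_g^q(\la)B(\la)$. Therefore
$$J^H(B\boxtimes B)^{-1}\,\check R_c\,(B\boxtimes B)(J^H)^{-1}$$
is invariant, and equals $\Xi^H(\check R)$ for an element $\check R$ with coefficients in $\EE^{W_H}$. By (\ref{eq:monoidal}), $\check R$ satisfies the braid relation. This means that its product $R$ with the flip satisfies (\ref{eq:exact}).

The expansion of $\Xi^H(R)$ is $1+\hbar(r_c-r_H)+O(\hbar^2)$, since $B$ does not contribute at first order. Writing $R-1$ in the basis used in the proof of Lemma \ref{lem:Xi}, we conclude that $R=1+\hbar r+O(\hbar^2)$. \qed

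For $\frakh=\frakg$ this includes the r-matrix of Alekseev-Meinrenken \cite{AM}. It was quantized in \cite{EE1} by means of a Drinfeld associator, and many other non-triangular cases were treated in \cite{EE2}. Theorem \ref{thm:trig} needs only rational functions and exponentials. It is weaker than Theorem \ref{thm:main}, because we have not removed the poles of the higher coefficients along the root hyperplanes of $\frakh$.

\section{Concluding remarks}

One might hope that every fat reductive decomposition of an algebraic Lie algebra has a rational twist. This is false, even for a toral base and even if all denominators are allowed.

Let $G$ be the product of $T=(\CC^*)^3$ with the affine group of the line, whose Lie algebra has a basis $a,b$ with $[a,b]=b$. Let $x=(1,\sqrt2,\sqrt3)$ and $y=(\frac12,0,0)$ in $\frakt$. Take $\frakh=\frakt$, and let $\frakm$ be spanned by $a+y$ and $b+x$. This decomposition is reductive, it is fat where $\la(x)\neq0$, and its r-matrix is
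$$r(\la)=\frac{(a+y)\wedge(b+x)}{\la(x)}.$$

\begin{pro}
This r-matrix is not quantized by any twist whose matrices in $G$-modules are rational functions of $\la$.
\end{pro}
\pf Evaluate the R-matrix of such a twist on the three coordinate characters of $T$. We obtain nonzero rational functions
\begin{equation}
\label{eq:Rij}
R_{ij}=1+\frac{y_ix_j-x_iy_j}{\la(x)}+O(\la^{-2}),\qquad1\leq i<j\leq3.
\end{equation}
Let $\tau_i$ be the unit translations. By (\ref{eq:exact}), the divisors $d_{ij}$ of these functions satisfy
$$(\tau_1-1)d_{23}-(\tau_2-1)d_{13}+(\tau_3-1)d_{12}=0.$$
The prime divisors with trivial stabilizer in $\ZZ^3$ span a free $\ZZ[\ZZ^3]$-module, whose Koszul complex is exact in degree $2$. So there are rational functions $u_i$ such that
$$R_{ij}=\frac{\tau_iu_j}{u_j}\cdot\frac{u_i}{\tau_ju_i}\cdot R'_{ij},$$
and each irreducible factor of $R'_{ij}$ is invariant under a nonzero integral translation.

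Such a factor is constant along a rational direction, and so are all factors of its top degree part. The coordinates of $x$ are linearly independent over $\mathbb Q$, so $\la(x)$ is not one of these. Hence $R'_{ij}$ contributes no pole along $\la(x)=0$ to the term of degree $-1$.

Let $n_i\in\ZZ$ be the order of the leading term of $u_i$ along $\la(x)=0$. The polar part of the term of degree $-1$ is then $(x_in_j-x_jn_i)/\la(x)$. Comparing with (\ref{eq:Rij}), we get $(y+n)\wedge x=0$. But $y+n$ is a nonzero rational vector, and it cannot be proportional to $x$. \qed

The proof uses only the closed $2$-form $y\wedge x/\la(x)$. It therefore also explains why a closed $2$-form is removed in Corollary \ref{cor:all}. Three problems remain open.

\medskip
{\bf Question 1}: Does every fat reductive decomposition of an algebraic Lie algebra have a convergent twist, if transcendental functions of the center are allowed?

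\medskip
{\bf Question 2}: Can the twist of Theorem \ref{thm:main} be chosen so that its denominators are products of factors $\al^\vee-c$ with $c\in\frac12\ZZ$?

Formula (\ref{eq:two}) suggests this. In our construction further denominators may come from the determinant of $B$.

\medskip
{\bf Question 3}: Is there an analogue of Theorem \ref{thm:functor} for $U_q\frakg$ and $U_q\frakh$?

For a non-Levi $\frakh$ the usual generators give no embedding of $U_q\frakh$ into $U_q\frakg$ as a Hopf subalgebra. Such a functor would be a dynamical substitute for it.

\end{document}
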